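\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}[1]{H^{(#1)}}
\newcommand{\hc}[1]{h^{(#1)}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\lead}{lead}

\title{Ordinary Differential Equations, Darboux Coverings,\\
and Finite Linearization of the KP Hierarchy}
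\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine when the linearization of the Central System of the KP theory can be carried out in finite dimensions. For every formal solution, the number of parameters on which the profile $x\mapsto u(x,t_2,t_3,\dots)$ depends equals the dimension of the whole orbit. Hence $u$ satisfies an algebraic differential equation in $x$, with coefficients depending arbitrarily on the higher times, if and only if the solution is algebro--geometric of rank one. We deduce that every solution whose potential can be reached by solving finitely many linear equations in $x$ comes, through a Darboux covering, from one finite linear system with constant coefficients.
\end{abstract}

\section{Introduction}
This paper deals with the range of the method by which Falqui, Magri, and Pedroni \cite{FMP} linearized the KP hierarchy. We have two aims. The first is to show that a single ordinary differential equation, imposed on a single coefficient, confines a solution to a finite--dimensional orbit. The second is to enlarge the family of finite linear systems used in \cite{FMP}, and to prove that the enlarged family is complete.

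The starting point is the {\em Central System} (CS),
\begin{equation}\label{cs}
\frac{\del \Hc{k}}{\del t_j}+\Hc{j}\Hc{k}=\Hc{j+k}
+\sum_{l=1}^kH^j_l\Hc{k-l}+\sum_{l=1}^jH^k_l\Hc{j-l},
\end{equation}
for the currents $\Hc{0}=1$ and $\Hc{k}=z^k+\sum_{l\ge1}H^k_lz^{-l}$. In \cite{FMP} a Darboux covering relates CS to the Sato System, and thereby to a linear system for infinite matrices. When these matrices are cut down to finite blocks the system can be solved, and it gives the solutions with polynomial $\tau$--function. One is led to ask which solutions admit a finite--dimensional description of any kind.

We answer in terms of the potential $u=-H^1_1$ alone. Set $x=t_1$, $\del_k=\del/\del t_k$, and let $K$ be the field of fractions of $\CC[[t_2,t_3,\dots]]$. The number
\begin{equation}\label{rdef}
r=\dim_K\Span_K\{\del_1u,\del_2u,\del_3u,\dots\}
\end{equation}
counts the parameters on which $u$, regarded as a function of $x$, depends. Let $g$ be the dimension of the orbit of CS. When $g$ is finite it is the arithmetic genus of a spectral curve, on whose generalized Jacobian the flows are linear. Our main result (Theorem~\ref{main}) is that
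\begin{equation}\label{rg}
r=g
\end{equation}
for every formal solution, the value $\infty$ being allowed. In particular, if $u$ satisfies an algebraic equation of order $n$ in $x$, whose coefficients involve $s$ arbitrary functions of the higher times, then
\begin{equation}\label{bound}
g\le n+s+1 .
\end{equation}
For an autonomous equation the bound is $n+s$, and it is attained in every genus.

We then turn to linear systems. Call $u$ {\em linearly solvable} if it can be obtained by solving a finite chain of linear differential equations in $x$, the coefficients of each being built from the solutions of the previous ones. Rational, algebraic, Liouvillian, and holonomic functions are of this kind. We prove (Theorem~\ref{second}) that $u$ is linearly solvable if and only if the solution comes, through a Darboux covering, from a system
\begin{equation}\label{lin}
\del_kY=\Phi_k(Z)\,Y .
\end{equation}
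Here $Z$ is a constant companion matrix, of size at most $2g$, and the $\Phi_k$ are the Faber polynomials of a series $\zeta=z+O(z^{-1})$. The finite systems of \cite{FMP} correspond to $\zeta=z$ and $Z$ nilpotent.

These statements should be compared with three groups of earlier results.
\begin{itemize}
\item[a)] Finite--dimensional KP orbits are generalized Jacobians \cite{Mu,Sh86}; see also \cite{Kr77,SW}. The hypothesis there is that the flows satisfy linear relations with {\em constant} coefficients. That solutions of finite genus obey ordinary differential equations in $x$ is also known (see, e.g., \cite{De}).
\item[b)] Solutions which are rational and decaying, trigonometric, or elliptic in $x$ are described by Calogero--Moser systems and have finite genus \cite{Kr78,Kr80,Sh94,Wi,BN,PZ}. Krichever and Shiota \cite{KS} proved that solutions built from theta functions of any abelian variety are algebro--geometric of rank one. In all these works the dependence on $x$ is prescribed in advance.
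\item[c)] Finite matrix Riccati equations and finite Grassmannians produce solutions with rational spectral curve \cite{SW,GK,DM,BFH}. For recent work on the infinite Riccati system see \cite{Ta}.
\end{itemize}
The results in b) are the closest to ours. Equality \eqref{rg} replaces their special classes of functions by an arbitrary finite--dimensional family, with no assumption of convergence, meromorphy, periodicity, or decay. On the other hand, \cite{Kr78,Kr80,KS} need only the first three times, while we use all of them. We shall see that, for general differential equations, no finite set of times is enough. The solutions given by \eqref{lin} are those of c), up to a change of spectral parameter; the new point is that there are no other linearly solvable ones.

Section~\ref{s2} fixes the setting, and Section~\ref{s3} constructs the finite coverings. In Section~\ref{s4} we prove \eqref{rg} when $g$ is finite. The core of the paper consists of Sections~\ref{s5} and~\ref{s6}, where a spectral curve is built from the sole assumption $r<\infty$. The remaining sections contain the completeness theorem and some examples.

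\section{The Central System and its genus}\label{s2}
In this section we collect the facts we need from the KP theory, and prove two elementary inequalities.

A point of the phase space, over a field $k$ of characteristic zero, is identified with the span $H_+$ of the currents. This is a complement to $z^{-1}k[[z^{-1}]]$ in $k((z^{-1}))$, and it contains $1$. If $\pi_-$ is the projection onto $z^{-1}k[[z^{-1}]]$ along $H_+$, the commuting vector fields of CS are
\begin{equation}\label{xj}
X_j(\Hc{k})=-\pi_-(\Hc{j}\Hc{k}).
\end{equation}
The {\em stabilizer} $A=\{f: fH_+\subset H_+\}$ is a subalgebra of $k((z^{-1}))$ contained in $H_+$. By \eqref{xj}, the series $\sum_{j\ge0}c_j\Hc{j}$ belongs to $A$ exactly when $\sum_{j\ge1}c_jX_j$ vanishes at the given point. Thus
\begin{equation}\label{tang}
\dim\Span\{X_j\}=\dim H_+/A .
\end{equation}

By a {\em solution} we mean one with coefficients in $\CO=\CC[[t_1,t_2,\dots]]$; analytic solutions are covered through their Taylor series. Exactly one solution passes through each complex point at $t=0$. We write $t'=(t_2,t_3,\dots)$ and regard $\CO$ as a subring of $K[[x]]$. All Wronskians are taken with respect to $x$.

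\begin{defi}
The genus $g$ of a solution is the number \eqref{tang} at $t=0$. Its profile dimension is the number $r$ of \eqref{rdef}.
\end{defi}
If $g$ is finite, $A$ contains series of every large degree. It is then the ring of functions, regular away from a smooth point $\infty$, on an irreducible projective curve of arithmetic genus $g$, the {\em spectral curve}. These are the algebro--geometric solutions of rank one \cite{Mu,SW}.

Every solution of CS comes from a KP $\tau$--function $\tau\in\CO$ with $\tau(0)=1$ (see \cite[Section 5]{FMP} and \cite{DJKM,Di}). For $f\in\CO$ let $f^z=f(t-[z^{-1}])$, where $[a]=(a,a^2/2,a^3/3,\dots)$. With $\xi=\sum t_kz^k$, the wave function and its adjoint are
\[
\psi=e^{\xi}\,\tau^z/\tau,\qquad \psi^*=e^{-\xi}\,\tau(t+[z^{-1}])/\tau .
\]
We set $F=\log\tau$, $F_k=\del_kF$, and $h=\Hc{1}$. Then $u=\del_x^2F$ and
\begin{equation}\label{cur}
\Hc{k}=\frac{\del_k\psi}{\psi}=\frac{B_k\psi}{\psi}=z^k+F_k^z-F_k ,
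\end{equation}
where $B_k=(L^k)_+$ and $L=\del_x+O(\del_x^{-1})$ is the Lax operator. The Fa\`a di Bruno iterates $\hc{a}=(\del_x+h)^a(1)=\del_x^a\psi/\psi$, $a\ge0$, form a basis of $H_+$. We shall use the bilinear identity \cite{DJKM} in the forms
\begin{equation}\label{bil}
\res\,(\del_x^a\psi)(\del_x^b\psi^*)=0,\qquad
\res\,(\del_x^a\del_k\psi)\,\psi^*=0,
\end{equation}
where $\res$ is the coefficient of $z^{-1}$, and the differential Fay identity \cite{AvM,Di},
\begin{equation}\label{fay}
\frac{\tau\,\tau^{zw}}{\tau^z\,\tau^w}=\frac{h(z)-h(w)}{z-w}.
\end{equation}
Finally, $\tau^w$ and $\tau(-t)$ are again $\tau$--functions. The wave function of the latter is $\psi^*(-t,z)$.

\begin{prop}\label{easy}
If $f$ belongs to the stabilizer at $t=0$, then $\pi_-(f\Hc{k})=0$ identically in $t$. Moreover, $r\le g$.
\end{prop}
\begin{pf}
Write $f=\sum c_j\Hc{j}(0)$ and $D=\sum_{j\ge1}c_j\del_j$. At $t=0$ the operator $D$ annihilates every polynomial in the $H^k_l$, hence every derivative of $H^k_l$. Since $D$ commutes with the $\del_j$, we get $DH^k_l=0$ identically. The symmetry $\del_k\Hc{j}=\del_j\Hc{k}$ now shows that $\sum c_j\Hc{j}(t)$ is independent of $t$. So it equals $f$, and $\pi_-(f\Hc{k})=-D\Hc{k}=0$. These operators $D$ form a space of codimension $g$ and annihilate $u$, whence $r\le g$.
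\end{pf}

\begin{prop}\label{ode}
Let $k\subset K$ be an extension of $\CC$ of finite transcendence degree $s$. Suppose that
\begin{equation}\label{eqP}
P(u,\del_xu,\dots,\del_x^nu)=0,
\end{equation}
where $P$ is a nonzero polynomial over the subring of $K[[x]]$ generated by $k$ and $\CC[[x]]$. Then $r\le n+s+1$. If the coefficients of $P$ lie in $k$, then $r\le n+s$.
\end{prop}
\begin{pf}
Replacing $P$ by one of its iterated partial derivatives, we may assume that \eqref{eqP} holds and that some first partial derivative of $P$ does not vanish on $u$. Among the finite sums $D=\sum_{j\ge2}c_j\del_j$ with $c_j\in K$, those annihilating $k$ form a subspace of codimension at most $s$. For such a $D$, the series $Du$ solves the linearization of \eqref{eqP}. This is a nonzero linear equation of order at most $n$, so its solutions in $K[[x]]$ span at most $n$ dimensions. Adding $\del_1u$ we get $r\le n+s+1$. If $P$ does not contain $x$, we can allow $j=1$ from the start.
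\end{pf}

\section{Finite Darboux coverings}\label{s3}
We now describe the solutions attached to \eqref{lin}. The construction is the classical Wronskian one \cite{SW,Di}, adapted to an arbitrary spectral parameter. We include the proof because we need its exact range.

Fix $\zeta=z+O(z^{-1})$ in $\CC((z^{-1}))$. Its Faber polynomials $\Phi_k$ are defined by $\Phi_k(\zeta)=z^k+O(z^{-1})$; thus $\Phi_1(\zeta)=\zeta$. Fix also a monic polynomial $q$ of degree $N$. Let $f_1,\dots,f_m\in\CO$ be solutions of
\begin{equation}\label{scal}
q(\del_x)f=0,\qquad \del_kf=\Phi_k(\del_x)f,
\end{equation}
whose Wronskian does not vanish at $t=0$. Equivalently, the $N\times m$ matrix $Y=(\del_x^{\,i-1}f_j)$ solves \eqref{lin}, with $Z$ the companion matrix of $q$, and its upper $m\times m$ block is invertible. Let $G=\del_x^m+w_1\del_x^{m-1}+\dots+w_m$ be the operator annihilating the $f_i$. Its coefficients are ratios of determinants in the $f_i$ and their derivatives. We set
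\begin{equation}\label{sol}
w=1+\sum_{l=1}^mw_l\zeta^{-l},\qquad \Hc{k}=\Phi_k(\zeta)+\frac{\del_kw}{w}.
\end{equation}

\begin{prop}\label{cover}
The currents \eqref{sol} solve CS. The solutions obtained in this way are exactly those whose stabilizer contains $q(\zeta)\CC[\zeta]$.
\end{prop}
\begin{pf}
Let $\Theta=\sum t_k\Phi_k(\zeta)$ and $\varphi=Ge^\Theta=\zeta^mw\,e^\Theta$, so that $\Hc{k}=\del_k\varphi/\varphi=z^k+O(z^{-1})$. A differential operator annihilating the $f_i$ is divisible by $G$ on the right. This applies to $(\del_kG)+G\,\Phi_k(\del_x)$, and shows that $\del_k\varphi$ is the image of $\varphi$ under a monic differential operator of order $k$. Hence the currents span the same module $H_+$ as the $\del_x^a\varphi/\varphi$. This module contains
\[
\del_j\del_k\varphi/\varphi=\del_j\Hc{k}+\Hc{j}\Hc{k},
\]
which is CS. If $\tilde q$ is a multiple of $q$, the same divisibility applies to $\del_x^a\circ G\circ\tilde q(\del_x)$, and gives $\tilde q(\zeta)H_+\subset H_+$.

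Conversely, let $H_+$ be a complex point stabilized by $q\CC[\zeta]$, and let $M=\CC[\zeta]H_+$. Then $qM\subset H_+\subset M$, so the degrees of the nonzero elements of $M$ are bounded below. Let $e\in M$ be monic of least degree $-m\le0$. By cancelling leading terms we find $M=\CC[\zeta]e$. The space $S=e^{-1}H_+$ therefore lies between $q\CC[\zeta]$ and $\CC[\zeta]$, and has a basis of degrees $m,m+1,\dots$.

Let $\lambda_1,\dots,\lambda_m$ be a basis of the linear forms on $\CC[\zeta]$ vanishing on $S$, and put $f_i=\lambda_i(e^\Theta)$. These functions solve \eqref{scal}, and their Wronskian at $t=0$ is $\det\lambda_i(\zeta^{j-1})\ne0$. Since $\lambda_i(\varphi)=Gf_i=0$, the polynomials $\del_x^a\varphi|_{t=0}$ lie in $S$. They have degrees $m+a$, so they span $S$, and the first of them is $e^{-1}$. Thus \eqref{sol} starts at the point $eS=H_+$.
\end{pf}

Since $w_1=-\del_x\log\Wr(f_1,\dots,f_m)$, the potential is
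\begin{equation}\label{pot}
u=\del_x^2\log\Wr(f_1,\dots,f_m)-\res\zeta .
\end{equation}
By \eqref{sol}, multiplication by $w$ intertwines $\del_k+\Hc{k}$ with $\del_k+\Phi_k(\zeta)$. So $W_+=wH_+$ satisfies $(\del_k+\Phi_k(\zeta))W_+\subset W_+$. For $\zeta=z$ this is the Darboux covering of \cite{FMP}, and for $\zeta=z$, $q=z^N$ we recover the finite blocks considered there.

\begin{defi}
A solution of CS admits a finite Darboux covering of size $N$ if it has the form \eqref{sol}, with $\deg q=N$.
\end{defi}

\section{The currents and the potential}\label{s4}
The aim of this section is to show that, when the genus is finite, all the currents are algebraically determined by the $x$--derivatives of $u$.

\begin{prop}\label{integral}
If $g<\infty$, the subalgebra of $\CO$ generated by the $H^k_l$ is finitely generated over $\CC$, and is a finite module over $\CC[u,\del_xu,\del_x^2u,\dots]$.
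\end{prop}
\begin{pf}
Let $\CP$ be the ring of polynomials in independent variables $H^k_l$, graded by giving $H^k_l$ the weight $k+l$. The element $u_i=X_1^i(-H^1_1)$ is homogeneous of weight $i+2$, and takes the value $\del_x^iu$ on the solution.

Choose $N\ge1$ so that $A$ contains a monic series $a_n$ of each degree $n\ge N$. By Proposition~\ref{easy}, the coefficient $\tilde\rho_{nkm}\in\CP$ of $z^{-m}$ in $\pi_-(a_n\Hc{k})$ vanishes on the solution. Up to terms of lower weight, it equals the coefficient $\rho_{nkm}$ of $z^{-m}$ in $\pi_-(z^n\Hc{k})$, which is homogeneous of weight $n+k+m$. In particular,
\[
\rho_{n0m}=-H^n_m,\qquad
\rho_{Nkm}=H^k_{N+m}-H^{N+k}_m-\sum_{l=1}^{N-1}H^k_lH^{N-l}_m .
\]
By induction on the weight, both $\CP/(\rho)$ and $\CP/(\tilde\rho)$ are generated by the $H^k_l$ with $k<N$ and $l\le N$. This proves the first statement.

Let $I$ be the homogeneous ideal generated by all the $\rho_{nkm}$ and $u_i$. A complex zero of $I$ is stabilized by $z^N\CC[z]$, and the potential of the solution through it vanishes at $t'=0$. Apply Proposition~\ref{cover} with $\zeta=z$ and $q=z^N$. At $t'=0$ the $f_i$ are polynomials in $x$, and by \eqref{pot} their Wronskian is constant. The Wronskian of polynomials of distinct degrees $d_1,\dots,d_m$ has degree $\sum d_i-m(m-1)/2$, so the $f_i$ span the polynomials of degree less than $m$. Hence $G=\del_x^m$ and $h=z$ at $t'=0$, that is, $H_+=\CC[z]$. (Compare \cite[Proposition 8.6]{SW}.)

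The only zero of $I$ is thus the origin, and by the Nullstellensatz $\CP/I$ has finite dimension. Every homogeneous polynomial of large weight therefore belongs to $I$. Modulo the $\tilde\rho$, it is a combination of polynomials of lower weight with coefficients in $\CC[u_0,u_1,\dots]$. The second statement follows by induction.
\end{pf}

\begin{prop}\label{equal}
If $g<\infty$, then $r=g$.
\end{prop}
\begin{pf}
Let $D=\sum c_j\del_j$, with $c_j\in K$, annihilate $u$. It commutes with $\del_x$, so it annihilates $\CC(u,\del_xu,\dots)$ and every element algebraic over this field. By Proposition~\ref{integral}, $DH^k_l=0$. Consider the matrix $(\del_jH^k_l)$, with rows indexed by $j$ and columns by $(k,l)$. Any $r+1$ of its rows are dependent, so its minors of order $r+1$ vanish. Setting $t=0$ we get $g\le r$. The opposite inequality is in Proposition~\ref{easy}.
\end{pf}

\section{The poles of the Hamiltonian density}\label{s5}
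It remains to show that $r<\infty$ implies $g<\infty$. In this section we assume $r<\infty$ and prove that the density $h$ can become infinite in only one way, namely by letting $z$ tend to infinity.

The assumption means that the space
\begin{equation}\label{V}
V=\Span_K\{1,x,F_1,F_2,\dots\}\subset K[[x]]
\end{equation}
has dimension $r+2$. Hence, for all indices $k_0,\dots,k_r$,
\begin{equation}\label{wr}
\Wr(1,x,F_{k_0},\dots,F_{k_r})=0 .
\end{equation}
These are identities in $\CO$, so they survive the shift $t\mapsto t-[z^{-1}]-[w^{-1}]$, where $w$ now denotes a second spectral parameter. By \eqref{fay}, the wave function of $\tau^w$ is $\psi\,\Delta/(z-w)$, and its logarithmic $x$--derivative is $\eta$, where
\begin{equation}\label{eta}
\Delta=h(z)-h(w),\qquad \eta=h(z)+\Delta_x/\Delta .
\end{equation}
For $B=\sum b_j\del_x^j$ write $B[\eta]=\sum b_j(\del_x+\eta)^j(1)$. Formula \eqref{cur}, applied to $\tau^w$, gives $F_k^{zw}+z^k=F_k^w+B_k^w[\eta]$. Therefore
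\begin{equation}\label{wr2}
\Wr(1,x,G_{k_0},\dots,G_{k_r})=0,\qquad G_k=F_k^w+B_k^w[\eta].
\end{equation}
We shall read \eqref{wr2} as a family of differential equations for $h(z)$.

Let $\kappa\supset K$ be a field, and let $\FF=\kappa((x))((\eps))$, with the $\eps$--adic valuation $v$. The derivation $\del_x$ does not lower $v$, and its field of constants is $\kappa((\eps))$. If $p\in\FF$ and $v(p)<0$, we may substitute $p$ for the spectral parameter in any element of $K[[x]]((z^{-1}))$.

\begin{prop}\label{key}
Suppose that $r<\infty$. Let $\tilde h\in\FF$ satisfy every algebraic differential equation in $x$, with coefficients in $K[[x]]$, which is satisfied by $h(z)$. If $v(\tilde h)<0$, then $\tilde h=h(p)$ for some $p\in\kappa((\eps))$ with $v(p)<0$.
\end{prop}
\begin{pf}
Put $d=-v(\tilde h)$. By inverting the series $h(z)$ we find a unique $\tilde p\in\FF$ of negative valuation with $h(\tilde p)=\tilde h$. We have to show that $\del_x\tilde p=0$. Suppose that this is not so.

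{\em Step 1: choice of the origin.} Taylor expansion, $f(x)\mapsto f(x_0+x)$, embeds $\kappa((x))$ in $\kappa((x_0))[[x]]$. It commutes with $\del_x$ and takes nonzero elements to units. It preserves the non--vanishing of Wronskians, hence linear independence over the constants. We apply it to all coefficients, and rename $\kappa((x_0))$ as $\kappa$. We may thus assume that $\tilde h$ and $\tilde p$ belong to $\kappa[[x]]((\eps))$, with leading term $c(x)\eps^{-d}$ and $c(0)\ne0$. The span $\kappa V$ of the image of $V$ is contained in $\kappa[[x]]$ and has dimension $r+2$.

Let $p=\tilde p|_{x=0}$. Then $v(p)=-d$, and $\Delta=\tilde h-h(p)$ is nonzero and vanishes at $x=0$. So
\begin{equation}\label{delta}
\Delta=\eps^{\mu}\bigl(a(x)+O(\eps)\bigr),\qquad 0\ne a\in\kappa[[x]],\quad a(0)=0 .
\end{equation}

{\em Step 2: a finite--dimensional space.} After multiplication by a power of $h(z)-h(w)$, the Wronskian \eqref{wr2} is a polynomial in $h(z)$ and its $x$--derivatives, with coefficients in $\CO((w^{-1}))$. The coefficient of each power of $w$ is an equation satisfied by $h(z)$, hence by $\tilde h$. Only finitely many monomials occur, so we can put $w=p$ and sum these equations. Thus \eqref{wr2} holds in $\FF$ for
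\[
\eta=\tilde h+\Delta_x/\Delta,\qquad G_k=F_k^p+B_k^p[\eta].
\]
Consequently the span $U$ of $1,x,G_1,G_2,\dots$ over $\kappa((\eps))$ has dimension at most $r+2$. The leading coefficients of its elements, together with $0$, form a $\kappa$--subspace $\lead U$ of $\kappa((x))$. Elements with independent leading coefficients are independent, so
\begin{equation}\label{lead}
\dim_\kappa\lead U\le r+2 .
\end{equation}
Since $v(\Delta_x/\Delta)\ge0$, the leading coefficient of $G_k$ is $c^k$. The powers of a nonconstant series are linearly independent. Hence $c$ is constant, and $v(\eta-p)>-d$.

{\em Step 3: the Lax operator.} The operator $\del_x+\eta$ is invertible on $\FF$ and lowers $v$ exactly by $d$. Therefore $\del_x\mapsto\del_x+\eta$ defines an action on $\FF$ of the ring of pseudodifferential operators with coefficients in $\kappa[[x,\eps]]$, all series being $\eps$--adically convergent. Operators of negative order raise $v$. Let $\CL$ be the action of the shifted Lax operator $L^w$ at $w=p$. Then $\CL^k(1)=B^p_k[\eta]+O(\eps)$, that is,
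\begin{equation}\label{Lk}
\CL^k(1)=G_k-F_k+O(\eps).
\end{equation}
By Step 2, the operator $(\CL-p)/p$ raises $v$ by at least one. So $Y_j=p^{-j}(\CL-p)^j(1)$ satisfies $v(Y_j)\ge j$. We claim that
\begin{equation}\label{claim}
Y_j\in U\qquad\text{for all } j\ge0 .
\end{equation}

Set $\bar v(f)=\sup_{e\in U}v(f-e)$. Being finite--dimensional over a complete field, $U$ is closed, so $\bar v(f)=\infty$ only for $f\in U$. If \eqref{claim} fails, $\nu=\min_j\bar v(Y_j)$ is finite. Let $y_j$ be the class of $Y_j$ in the $\kappa$--vector space $\{\bar v\ge\nu\}/\{\bar v>\nu\}$. Some $y_j$ is nonzero, and $y_j=0$ for $j>\nu$. By \eqref{Lk},
\[
\bar v\Bigl(\sum_{j=0}^k\binom kjY_j\Bigr)=\bar v\bigl(p^{-k}\CL^k(1)\bigr)\ge kd .
\]
Hence $\sum_{j\le\nu}\binom kjy_j=0$ for all large $k$. As the binomial coefficients are linearly independent polynomials in $k$, all the $y_j$ vanish. This contradiction proves \eqref{claim}.

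{\em Step 4: conclusion.} By \eqref{claim}, $\CL^k(1)\in U$ for all $k$. Then \eqref{Lk} gives $F_k\in\lead U$, so that $\kappa V\subset\lead U$. Comparing dimensions with \eqref{lead}, we obtain
\begin{equation}\label{reg}
\lead U=\kappa V\subset\kappa[[x]] .
\end{equation}
On the other hand $h(p)=p+O(\eps)$, so $\CL-p$ differs from $\del_x+\Delta+\Delta_x/\Delta$ by an operator which raises $v$. We now use \eqref{delta}. If $\mu<0$, the elements $(\CL-p)^j(1)$ of $U$ have the linearly independent leading coefficients $a^j$, against \eqref{lead}. If $\mu\ge0$, the leading coefficient of $(\CL-p)(1)\in U$ is $a_x/a$ or $a+a_x/a$. Both have a pole at $x=0$, against \eqref{reg}. Hence $\del_x\tilde p=0$.
\end{pf}

\section{The spectral curve}\label{s6}
We keep the assumption $r<\infty$, and use Proposition~\ref{key} to construct a spectral curve over $K$. Let $\KK=K((z^{-1}))$. We regard $K[[x]]((z^{-1}))$ and $K[[x]]\otimes_K\KK$ as subrings of $\KK[[x]]$. The second one consists of the {\em finite} sums $\sum f_i(x)e_i(z)$.

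\begin{prop}\label{tensor}
If $r<\infty$, each series $Q_a=\psi^*\del_x^a\psi=Q_0\hc{a}$ belongs to $K[[x]]\otimes_K\KK$.
\end{prop}
\begin{pf}
By the Leibniz rule, a polynomial in the $\del_j$ maps a finite--dimensional $K$--subspace of $K[[x]]$ into a finite--dimensional one. By \eqref{cur}, $H^k_l$ is the image of $F_k\in V$ under such a polynomial, which depends on $l$ only. So, for fixed $i$ and $l$, the series $\del_x^iH^k_l$, $k\ge1$, span a finite--dimensional space. From $z^k\psi=\del_k\psi-\sum_lH^k_lz^{-l}\psi$ and \eqref{bil} we get
\[
\res z^kQ_a=-\sum_{i=0}^a\sum_{l=1}^{a+1}\binom ai
\bigl(\res z^{-l}Q_{a-i}\bigr)\,\del_x^iH^k_l ,\qquad k\ge1 .
\]
The factors in front of $\del_x^iH^k_l$ do not depend on $k$. Hence the coefficients of $Q_a$ span a finite--dimensional $K$--space.
\end{pf}

Let $E\subset\KK$ be the $K$--span of the $\hc{a}|_{x=0}$. This is the point of the phase space over $K$ obtained by setting $x=0$ in the solution. It generates over $K$ the same field $\CF\subset\KK$ as the Taylor coefficients of $h$ at $x=0$.

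\begin{prop}\label{curve}
If $r<\infty$, then $\CF$ is the function field of a smooth projective curve $\Sigma$ over $K$. Let $\infty\in\Sigma$ be the point defined by $\CF\subset\KK$. There is an effective divisor $\Gamma$ such that $E$ is a subspace of finite codimension of $M=H^0(\Sigma\setminus\infty,\CO_\Sigma(\Gamma))$.
\end{prop}
\begin{pf}
Since $h=Q_1/Q_0$, Proposition~\ref{tensor} shows that $\CF$ lies in a finitely generated extension of $K$. So it is finitely generated. Let $\Sigma$ be a normal projective model of $\CF$; its dimension is positive, but not yet known.

Choose an $\CF$--linear map $\KK\to\CF$ taking $Q_0|_{x=0}$ to $1$, and apply it to the Taylor coefficients of the $Q_a$. As $\hc{a}\in\CF[[x]]$, we obtain series $R_a$ with
\begin{equation}\label{Ra}
R_a\in K[[x]]\otimes_K\CF,\qquad R_a=R_0\hc{a},\qquad R_0|_{x=0}=1 .
\end{equation}

Let $v$ be the valuation of a prime divisor of $\Sigma$. The completion of $\CF$ at $v$ has the form $\kappa((\eps))$, with $K\subset\kappa$. This gives an embedding of $K[[x]]\otimes_K\CF$ in $\kappa[[x]]((\eps))\subset\FF$, under which $v(R)$ is the least valuation of a Taylor coefficient of $R$. The embedding commutes with $\del_x$ and is $K[[x]]$--linear. So the image $\tilde h\in\FF$ of $h=R_1/R_0$ satisfies all the differential equations of $h$ over $K[[x]]$. Since $R_0$ involves only finitely many elements of $\CF$, there is an effective divisor $\Gamma$, with multiplicities $\Gamma_v$, such that $v(R_0)\ge-\Gamma_v$ for all $v$. We distinguish two cases.

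If $v(\tilde h)\ge0$, the iterates of $\tilde h$ also have nonnegative valuation. Then \eqref{Ra} gives
\begin{equation}\label{nonpolar}
v\bigl(\hc{a}|_{x=0}\bigr)=v\bigl(R_a|_{x=0}\bigr)\ge v(R_a)\ge v(R_0)\ge-\Gamma_v .
\end{equation}

If $v(\tilde h)<0$, Proposition~\ref{key} gives $R_1=R_0\,h(p)$. This is an identity in $\kappa((\eps))[[x]]$, where $R_0$ is invertible. So the embedding $\CF\to\kappa((\eps))$ agrees with the substitution $z=p$ on the Taylor coefficients of $h$, and hence on all of $\CF$. Therefore $v$ is the valuation induced by $\KK$, and its residue field is $K$. The residue field of a prime divisor has transcendence degree $\dim\Sigma-1$. Thus $\Sigma$ is a curve and $v=\infty$.

The second case must occur. Otherwise \eqref{nonpolar} would put the infinite--dimensional space $E$ inside $H^0(\Sigma,\CO_\Sigma(\Gamma))$. So $\Sigma$ is a curve, \eqref{nonpolar} holds for all $v\ne\infty$, and $E\subset M$. Finally, $M/E$ is isomorphic to $M\cap z^{-1}K[[z^{-1}]]$, which lies in the finite--dimensional space $H^0(\Sigma,\CO_\Sigma(\Gamma))$.
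\end{pf}

Thus $E$ is contained in a module over the ring $\CA$ of regular functions on $\Sigma\setminus\infty$. The adjoint wave function provides a module contained in $E$, and with it our main result.

\begin{theorem}\label{main}
For every formal solution of the Central System, $r=g$. Moreover, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $u$ satisfies a nontrivial algebraic differential equation in $x$ with coefficients in $K(x)$;
\item[(ii)] $u$ satisfies such an equation with coefficients in $\CC$;
\item[(iii)] the solution has finite genus, that is, it is algebro--geometric of rank one.
\end{itemize}
For any equation as in Proposition~\ref{ode} one has $g\le n+s+1$, and $g\le n+s$ if its coefficients do not depend on $x$.
\end{theorem}
\begin{pf}
Let $r<\infty$. The function $\tau(-t)$ has the same profile dimension, so Proposition~\ref{curve} applies to it. After changing back the signs of the times, we obtain objects $\CF^*$, $\CA^*$, $M^*$ attached in the same way to the span $E^*$ of the $(\del_x^b\psi^*/\psi^*)|_{x=0}$.

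Put $Q=Q_0|_{x=0}$, and consider the pairing $(f,f')\mapsto\res ff'$ on $\KK$. By \eqref{bil}, the spaces $E$ and $QE^*$ are orthogonal. Both are complements to $z^{-1}K[[z^{-1}]]$, and no nonzero element of $z^{-1}K[[z^{-1}]]$ is orthogonal to such a complement. Hence each of them is the annihilator of the other. This yields inclusions of finite codimension
\[
M^\perp\subset QE^*,\qquad M':=(QM^*)^\perp\subset E .
\]
The first one exhibits a nonzero $\CA$--module inside $Q\CF^*$, so $\CA\subset\CF^*$. The second one exhibits a nonzero $\CA^*$--module inside $\CF$, so $\CA^*\subset\CF$. Therefore $\CF=\CF^*$ and $\CA=\CA^*$.

We now have $\CA$--modules $M'$ and $M$, with $M'\subset E\subset M$ and $\dim M/M'<\infty$. The annihilator of $M/M'$ stabilizes $E$. It has finite codimension in $\CA$, hence in $M$, hence in $E$. By \eqref{tang}, applied over $K$, the matrix $(\del_jH^k_l)|_{x=0}$ has finite rank. Its minors of some order vanish in $\CC[[t']]$, and setting $t'=0$ we find $g<\infty$. Proposition~\ref{equal} gives $r=g$. If $r=\infty$, then $g=\infty$ by Proposition~\ref{easy}.

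The bounds, and the implication from (i) to (iii), now follow from Proposition~\ref{ode}. If (iii) holds, the $x$--derivatives of $u$ lie in a finitely generated $\CC$--algebra by Proposition~\ref{integral}. They are then algebraically dependent, which is (ii). Clearly (ii) implies (i).
\end{pf}

\section{Completeness of the linearization}\label{s7}
The last task is to single out, among the solutions of finite genus, those accessible to linear equations. We regard the algebraic closure $\bar K$ of $K$ as a field of constants for $\del_x$.

\begin{defi}
The potential $u$ is linearly solvable if the differential field $\bar K(u,\del_xu,\dots)$ embeds over $\bar K$ in the last term of a finite tower
\begin{equation}\label{tower}
\bar K=\CE_0\subset\CE_1\subset\dots\subset\CE_\ell
\end{equation}
of Picard--Vessiot extensions.
\end{defi}
Adjoining a primitive (such as $x$), the exponential of a primitive, or the roots of a polynomial gives a Picard--Vessiot extension \cite{vdPS}. So all the classes of functions mentioned in the Introduction are included.

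We need Kolchin's logarithmic derivative \cite[Chapters V and VI]{Ko}. If $J$ is a complex abelian variety and $\CE\supset\bar K$ is a differential field, this is a homomorphism $\delta:J(\CE)\to{\rm Lie}(J)\otimes\CE$, obtained by evaluating the invariant differentials on the velocity of a point. Its kernel consists of the constant points. If $a\in J(\CE_{i+1})$ and $\delta a$ is defined over $\CE_i$, then $\sigma\mapsto\sigma(a)-a$ is a homomorphism of algebraic groups from the Galois group of $\CE_{i+1}/\CE_i$ to $J$.

This Galois group is affine, so the image is finite and a positive multiple of $a$ lies in $J(\CE_i)$. Descending the tower, and using $\delta=0$ on $J(\bar K)$, we obtain the standard consequence
\begin{equation}\label{kolchin}
a\in J(\CE_\ell),\quad \delta a\in{\rm Lie}(J)\quad\Longrightarrow\quad\delta a=0 .
\end{equation}

\begin{theorem}\label{second}
For a formal solution of the Central System the following conditions are equivalent:
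\begin{itemize}
\item[(i)] $u$ is linearly solvable;
\item[(ii)] the genus is finite and the spectral curve is rational;
\item[(iii)] the solution admits a finite Darboux covering.
\end{itemize}
In this case the size of the covering can be taken to be at most $2g$.
\end{theorem}
\begin{pf}
By \eqref{scal} and \eqref{pot}, (iii) implies (i). If (ii) holds, the normalization of $A$ is $\CC[\zeta]$, where $\zeta$ can be chosen of the form $z+O(z^{-1})$. The conductor is an ideal $q\CC[\zeta]\subset A$, and $\deg q\le2\dim\CC[\zeta]/A=2g$ by \cite[IV.11]{Se}. Proposition~\ref{cover} then gives (iii), with the stated size.

Assume (i). The tower has finite transcendence degree, so $u$ satisfies an algebraic differential equation over $K$. By Theorem~\ref{main} the genus is finite. Let $\Sigma$ now be the normalization of the complex spectral curve, and let $J$ be its Jacobian. By Proposition~\ref{integral}, the $H^k_l$ can be regarded as elements of an algebraic closure $\CE$ of $\CE_\ell$. We show that the poles of $h$ move uniformly on $J$. This is the classical linearization by the Abel map \cite{Kr77}, which we need in algebraic form.

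The $\CE$--span of the currents is a module over $\CE\otimes A$, and contains this ring with finite codimension. So it consists of rational functions on $\Sigma$, defined over $\CE$, whose poles away from $\infty$ have bounded order. Let $\gamma\ne\infty$ be a pole of $h$ in $\Sigma(\CE)$. Choose $y\in\CC(\Sigma)$ such that $y-b$, with $b=y(\gamma)$, is a local parameter at $\gamma$. Since $\del_x(y-b)=-b_x$, the derivation $\del_x$ raises the order of a pole by at most one. The iterates $\hc{n}$ have poles of bounded order, so the pole of $h$ is simple. If $\rho$ is the coefficient of $(y-b)^{-1}$ in $h$, that of $(y-b)^{-n}$ in $\hc{n}$ is
\[
\rho\,(\rho+b_x)\cdots(\rho+(n-1)b_x).
\]
It must vanish for large $n$. Hence $\rho=-n_\gamma b_x$ for a positive integer $n_\gamma$.

Let $a\in J(\CE)$ be the class of $\sum n_\gamma(\gamma-\infty)$. For any holomorphic differential $\omega$ on $\Sigma$, the residue theorem gives
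\begin{equation}\label{abel}
\langle\omega,\delta a\rangle
=\sum_\gamma n_\gamma\,\frac{\omega}{dy}(\gamma)\,b_x
=-\sum_\gamma\res_\gamma(h\omega)
=\res_\infty(h\omega)=\res_\infty(z\omega).
\end{equation}
The right--hand side is a complex number, so $\delta a\in{\rm Lie}(J)$. The point $a$ is defined over a finite Galois extension of $\CE_\ell$, which we add to the tower. Then \eqref{kolchin} and \eqref{abel} show that every holomorphic differential vanishes at $\infty$. In positive genus the canonical system has no base points. Therefore $\Sigma$ is rational.
\end{pf}

\section{Explicit examples}\label{s8}
We illustrate the results with three examples. The first shows the role of the Faber polynomials. Take $\zeta=z+cz^{-1}$, so that $\Phi_k(\zeta)=z^k+c^kz^{-k}$, and choose $q=\zeta^2$, $m=1$. A solution of \eqref{scal} is
\[
f=\theta\,\exp\sum_kt_k\Phi_k(0),\qquad
\theta=1+\sum_kt_k\Phi_k'(0)=1+x-3c\,t_3+5c^2t_5-\cdots .
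\]
Then $w=1-(\theta\zeta)^{-1}$, and \eqref{sol} becomes
\[
\Hc{k}=z^k+\frac{c^k}{z^k}+\frac{\del_k\theta}{\theta(\theta\zeta-1)},
\qquad u=-c-\frac1{\theta^2}.
\]
Here $r=g=1$, the covering has size $2g$, and $u_x^2+4(u+c)^3=0$. For $c\ne0$ the potential does not decay, so it does not come from a polynomial $\tau$--function.

Next, let the spectral curve be smooth of genus $g\ge1$. By the theta--functional formula \cite{Kr77}, $u$ and its $x$--derivatives are meromorphic functions on the Jacobian, evaluated along a linear flow. Any $g+1$ of them are algebraically dependent, so $u$ satisfies an equation of order $g$ with complex coefficients. By Theorem~\ref{main} it satisfies none of lower order, and the bound $g\le n+s$ is attained. By Theorem~\ref{second}, $u$ is not linearly solvable.

The last example explains why all the times are needed. Consider the solution of the KdV hierarchy, $L^2=\del_x^2+2u$, with $u=x$ at $t'=0$. Up to scaling, this is the Witten--Kontsevich solution \cite{Kon}, and it obeys the string equation
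\begin{equation}\label{string}
u_x=1+\sum_{j\ge1}(2j+1)\,t_{2j+1}\,\del_{2j-1}u .
\end{equation}
Each $\del_{2j-1}u$ is a differential polynomial in $u$. So, whenever all but finitely many times are set to zero, \eqref{string} is an algebraic differential equation in $x$. However, at $t'=0$ the function $\del_{2j+1}u$ is a polynomial in $x$ of degree exactly $j$, whose top term comes from the monomial $u^ju_x$. The Wronskians of these polynomials do not vanish, and $r=g=\infty$.

\section{Summary}
We have followed the linearization of the Central System in the reverse direction, from the potential back to the linear system. The argument has two stages. In the first one, two Darboux shifts turn the finiteness of the profile dimension into a restriction on the poles of the density $h$. This produces a spectral curve, whose genus is the profile dimension. In the second one, differential Galois theory forces the curve to be rational as soon as the potential is accessible to linear equations. The method of \cite{FMP}, with companion matrices and Faber polynomials in place of nilpotent shifts and their powers, therefore yields all the linearly solvable solutions of the KP hierarchy.

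\end{document}
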